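\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title[Dynamical Sampling on finite index sets: a short proof]{Dynamical Sampling on Finite Index Sets:\\ A Short Proof}
\author{Claude}
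\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrelli, Molter, Paternostro, and Philipp determined when the orbits of $m$ vectors under a bounded normal operator $A$ form a frame. We give a short, self-contained proof of their theorem. In the norm defined by the frame, every M\"obius transform of $A^*$ is isometric on a subspace of codimension at most $m$. A dimension count and a determinant then show that $A$ is diagonal and that its eigenvalues split into $m$ uniformly separated sequences. The argument also gives the uniform separation constant $(\alpha/\beta)^m$, where $\alpha$ and $\beta$ are the frame bounds. No result on interpolating sequences or Carleson measures is assumed.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a bounded normal operator in a Hilbert space $\calH$ and let $(f_i)_{i\in I}$ be a family of $m<\infty$ vectors. The main theorem of \cite{cmpp} says that $\calA=(A^nf_i)_{n\in\N,\,i\in I}$ is a frame for $\calH$ exactly when four conditions hold. The operator is diagonal with multiplicity at most $m$, its eigenvalues form $m$ uniformly separated sequences in the unit disk, the $f_i$ have the right size in each eigenspace, and a certain interpolation problem is solvable. This note proves that theorem from the spectral theorem, linear algebra, and the Poisson formula.

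\subsection{Motivation and idea of the proof}
In Dynamical Sampling a state $h$ evolves under $A^*$, and $m$ sensors record the numbers $\langle (A^*)^nh,f_i\rangle$. The $\ell^2$-norm $\|h\|_\calA$ of the whole record is equivalent to $\|h\|$ precisely when $\calA$ is a frame. Replacing $h$ by $A^*h$ erases only the $m$ samples taken at time zero. So $A^*$ preserves $\|\cdot\|_\calA$ on a subspace of codimension at most $m$, and this property passes to its M\"obius transforms.

Such a transform can shrink at most $m$ independent directions. On the other hand, the moduli of its eigenvalues are the pseudo-hyperbolic distances from the eigenvalues of $A$ to a point $w$ of our choice. It follows that at most $m$ eigenvalues are close to $w$. It also follows that the product of the remaining distances, being a determinant, is bounded below.

\subsection{Previous works and the contribution of this note}
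The case $m=1$ was settled in \cite{acmt,accmp,ap}. The proof for general $m$ in \cite{cmpp} imports the diagonalizability of $A$ from \cite{ap}, a description of Bessel orbits from \cite{p}, and two theorems on interpolating sequences from \cite{ds}. It then transfers the problem to Riesz sequences of kernels in a vector-valued Hardy space, and counts nearby eigenvalues by a Lipschitz estimate for these kernels.

Cabrelli, Molter, and Su\'arez \cite{cms} obtained a variant in which a local geometric condition replaces the interpolation condition. They too import diagonalizability and the theory of Carleson measures, and they use the same kernel estimate. For diagonal $A$, Gallardo-Guti\'errez and Partington \cite{gp} deduce another variant from the vector-valued interpolation theorems of \cite{jz,jpp}. We do not treat these variants. An approach to frames of orbits through dilations is developed in \cite{gkm}.

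Our contribution is Lemma \ref{l:key}. It yields diagonalizability, the multiplicity bound, and uniform separation together, without any function theory. The only fact about Hardy spaces that remains necessary is a classical inequality \cite{c,ss}. We prove it in full, using the exponential weights of Jones's interpolation formula \cite{j,vgk}. A related proof by Green's formula is in \cite{ptw}.

Several other ingredients are borrowed. The argument that $(A^*)^nh\to0$ is from \cite{ap}. The renorming appears in \cite[Section 3]{cmpp}, where it is applied to non-normal operators. The plan of counting points in balls before splitting the sequence, and the factorization in the last step of the proof, are also from \cite{cmpp}. The invariance of defect indices under M\"obius maps is classical, and our determinant is an elementary counterpart of the determinant of the characteristic function; see \cite{nfbk} for both. Eigenvector bases of contractions with finite defects are studied with the full functional model in \cite{np,t,bn}.

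\subsection{Outline}
Section \ref{s:normal} states and proves the theorem. Appendix \ref{a:disk} proves the Hardy space inequality.

\subsection{Notation}
We write $\N=\{0,1,2,\ldots\}$, $\D$ for the open unit disk, and $\T$ for its boundary. The Hardy space $H^2(\D)$ is the Hilbert space of analytic functions on $\D$ with orthonormal basis $(z^n)_{n\in\N}$. The space $\calH$ is complex, separable, and infinite-dimensional. For $h\in\calH$ let $\mu_h$ be the scalar spectral measure of $A$, so that $\|g(A)h\|^2=\int|g|^2\,d\mu_h$ for bounded Borel functions $g$ on the spectrum.

A countable family $G=(g_k)$ in $\calH$ is a \emph{frame} with bounds $0<\alpha\le\beta$ if its analysis operator $C_Gh:=(\langle h,g_k\rangle)_k$ satisfies $\alpha\|h\|^2\le\|C_Gh\|_2^2\le\beta\|h\|^2$ for all $h$. Recall that a bounded operator between Hilbert spaces is onto if and only if its adjoint is bounded below. Hence $C_G^*$ is onto when $G$ is a frame, and the image of an orthonormal basis under a bounded operator is a frame if and only if that operator is onto.

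\section{Dynamical Sampling with finitely many normal orbits}\label{s:normal}
Fix a bounded normal operator $A$ in $\calH$ and vectors $f_i\in\calH$, $i\in I$, with $1\le m:=|I|<\infty$, and put
$$
\calA:=(A^nf_i)_{n\in\N,\,i\in I}.
$$
We call $A$ \emph{diagonal} if its eigenvectors span a dense subspace. Its \emph{normal form} is then $A=\sum_j\la_jP_j$, where the $\la_j$ are the distinct eigenvalues and the $P_j$ are the orthogonal projections onto the eigenspaces. Its \emph{multiplicity} is $\mult(A):=\sup_j\dim P_j\calH$.

The pseudo-hyperbolic distance on $\D$ and its balls are
$$
\varrho(z,w):=\left|\frac{z-w}{1-\ol wz}\right|,\qquad \BB_r(w):=\{z\in\D:\varrho(z,w)<r\}.
$$
A finite or infinite sequence $(z_j)$ in $\D$ is \emph{uniformly separated}, with constant $\delta\in(0,1]$, if $\prod_{j\ne k}\varrho(z_j,z_k)\ge\delta$ for every $k$. Given $\Lambda=(\la_j)_{j\in\N}\subset\D$, set
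$$
\veps_j:=\sqrt{1-|\la_j|^2},\qquad T_\Lambda\vphi:=(\veps_j\vphi(\la_j))_{j\in\N}.
$$
The domain of $T_\Lambda$ consists of those $\vphi\in H^2(\D)$ for which this sequence lies in $\ell^2(\N)$.

\begin{thm}[{\cite[Theorem 2.3]{cmpp}}]\label{t:main}
The system $\calA$ is a frame for $\calH$ if and only if all of the following hold.
\begin{enumerate}
\item[{\rm (i)}] $A$ is diagonal, with normal form $\sum_{j=0}^\infty\la_jP_j$, and $\mult(A)\le m$.
\item[{\rm (ii)}] $\Lambda=(\la_j)_{j\in\N}$ lies in $\D$ and is a union of $m$ uniformly separated sequences.
\item[{\rm (iii)}] For some $\alpha,\beta>0$,
$$
\alpha\veps_j^2\|h\|^2\le\sum_{i\in I}|\langle h,P_jf_i\rangle|^2\le\beta\veps_j^2\|h\|^2,\qquad j\in\N,\ h\in P_j\calH.
$$
\item[{\rm (iv)}] With $E:=(\veps_j^{-1}P_jf_i)_{j\in\N,\,i\in I}$ one has $(\ran T_\Lambda)^m+\ker C_E^*=\ell^2(I\times\N)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:E}
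Apply (iii) to $P_jh$ for arbitrary $h\in\calH$, divide by $\veps_j^2$, and sum over $j$. This shows that $E$ is a frame for $\calH$ under (i)--(iii). The operator $C_E^*$ in (iv) is therefore bounded and onto.
\end{rem}

The necessity of (i) and (ii) rests on one lemma.

\begin{lem}\label{l:key}
Let $\calA$ be a frame with bounds $\alpha,\beta$ and put $r:=\sqrt{\alpha/\beta}\le1$. Then the spectral measure of $A$ is concentrated on $\D$, and the following hold for each $w\in\D$.
\begin{enumerate}
\item[{\rm (a)}] The spectral subspace of $A$ belonging to $\BB_r(w)$ has dimension at most $m$.
\item[{\rm (b)}] If $z_1,\ldots,z_d$ are distinct eigenvalues of $A$ outside $\BB_r(w)$, then
$$
\prod_{k=1}^d\varrho(z_k,w)\ge r^{2m}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
The inner product $\langle g,h\rangle_\calA:=\langle C_\calA g,C_\calA h\rangle$ on $\calH$ satisfies
$$
\alpha\|h\|^2\le\|h\|_\calA^2=\sum_{n=0}^\infty\sum_{i\in I}|\langle(A^*)^nh,f_i\rangle|^2\le\beta\|h\|^2.
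$$
The numbers $\|(A^*)^nh\|_\calA^2$ are the tails of this series. Hence $\int|z|^{2n}\,d\mu_h=\|(A^*)^nh\|^2\to0$, and so $\mu_h(\C\setminus\D)=0$ for all $h$. We may therefore define
$$
B:=(A^*-\ol w)(\Id-wA^*)^{-1},\qquad N:=(\Id-wA^*)\big(\{f_i:i\in I\}^\perp\big).
$$
The subspace $N$ has codimension at most $m$, and
\begin{equation}\label{e:spectral}
\|Bh\|^2=\int_\D\varrho(z,w)^2\,d\mu_h(z),\qquad h\in\calH.
\end{equation}
Let $h\in N$. Write $h=x-wy$, where $x\perp f_i$ for all $i$ and $y=A^*x$. Then $Bh=y-\ol wx$. Also $\|y\|_\calA=\|x\|_\calA$, because the terms with $n=0$ in $\|x\|_\calA^2$ vanish. Expanding both squares gives
$$
\|Bh\|_\calA^2=(1+|w|^2)\|x\|_\calA^2-2\Re\big(w\langle y,x\rangle_\calA\big)=\|h\|_\calA^2.
$$
Any subspace of dimension greater than $m$ contains a nonzero vector of $N$. Thus, for every subspace $V\subset\calH$,
\begin{equation}\label{e:shrink}
\|Bh\|_\calA<\|h\|_\calA\ \text{ for all }h\in V\setminus\{0\}\quad\Longrightarrow\quad\dim V\le m.
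\end{equation}

(a) If $h\neq0$ lies in this spectral subspace, then $\|Bh\|<r\|h\|$ by \eqref{e:spectral}. So
$$
\|Bh\|_\calA\le\sqrt\beta\,\|Bh\|<\sqrt\alpha\,\|h\|\le\|h\|_\calA,
$$
and \eqref{e:shrink} applies.

(b) Choose one eigenvector of $A$ for each $z_k$ and let $M$ be their span. By normality these are eigenvectors of $B$, with eigenvalues of modulus $\varrho(z_k,w)$. The product in question thus equals $|\det(B|_M)|$. This in turn is the product of the singular values of $B|_M$ as an operator in the Hilbert space $(M,\|\cdot\|_\calA)$. Each singular value is at least $r^2$, since \eqref{e:spectral} gives
$$
\|Bh\|_\calA\ge\sqrt\alpha\,\|Bh\|\ge\sqrt\alpha\,r\|h\|\ge r^2\|h\|_\calA,\qquad h\in M.
$$
At most $m$ of them are less than $1$, by \eqref{e:shrink} applied to the span of the corresponding right singular vectors. Their product is therefore at least $r^{2m}$.
\end{proof}

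\begin{proof}[Proof of Theorem {\rm\ref{t:main}}]
\emph{Step 1. If $\calA$ is a frame, then {\rm(i)--(iii)} hold.} Let $\alpha,\beta,r$ be as in Lemma \ref{l:key}. Countably many balls $\BB_r(w)$ cover $\D$, so their spectral subspaces span a dense subspace of $\calH$. Each of them reduces $A$ and is finite-dimensional by (a), hence is spanned by eigenvectors. Thus $A$ is diagonal, with eigenvalues in $\D$. By (a) again, $\mult(A)\le m$. In particular there are infinitely many eigenvalues, and (i) holds.

Colour $\la_0,\la_1,\ldots$ successively with $m$ colours, giving $\la_k$ a colour not yet used in $\BB_r(\la_k)$. This is possible because, by (a), that ball contains at most $m-1$ other eigenvalues. Distinct points of the same colour are then at distance at least $r$. By (b) with $w=\la_k$, every finite product of distances from $\la_k$ to the other points of its colour is at least $r^{2m}$. So each colour class is uniformly separated, which proves (ii).

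For $h\in P_j\calH$ we have $(A^*)^nh=\ol{\la_j}^{\,n}h$, and summing a geometric series gives $\|h\|_\calA^2=\veps_j^{-2}\sum_{i\in I}|\langle h,P_jf_i\rangle|^2$. The frame inequality for these $h$ is (iii).

\smallskip
\emph{Step 2. Under {\rm(i)--(iii)}, $\calA$ is a frame if and only if {\rm(iv)} holds.} By (ii) and Lemma \ref{l:embedding}, $T_\Lambda$ is bounded and defined on all of $H^2(\D)$. Put
$$
T:=\bigoplus_{i\in I}T_\Lambda:\ \bigoplus_{i\in I}H^2(\D)\to\ell^2(I\times\N).
$$
The tuples with $z^n$ in position $i$ and zeros elsewhere form an orthonormal basis of the domain. The bounded operator $C_E^*T$ sends them to
$$
\sum_{j=0}^\infty(\veps_j\la_j^n)\,\veps_j^{-1}P_jf_i=A^nf_i.
$$
Hence $\calA$ is a frame if and only if $C_E^*(\ran T)=\calH$. Since $C_E^*$ is onto (Remark \ref{r:E}), this holds if and only if $\ran T+\ker C_E^*=\ell^2(I\times\N)$, which is (iv).
\end{proof}

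Step 1 has also established a quantitative form of (ii).

\begin{cor}
If $\calA$ is a frame with bounds $\alpha,\beta$, then the distinct eigenvalues of $A$ split into $m$ sequences, each having mutual distances at least $\sqrt{\alpha/\beta}$ and each uniformly separated with constant $(\alpha/\beta)^m$.
\end{cor}

\begin{rem}
Some colour classes above may be finite or empty, but all of them can be made infinite. Each ball $\BB_r(\la_k)$ contains only finitely many eigenvalues, so there is an infinite set of eigenvalues with mutual distances at least $r$. Colour this set first, using every colour infinitely often, and then colour the remaining points as before.
\end{rem}

\appendix
\section{An embedding inequality in the unit disk}\label{a:disk}
The following inequality goes back to Carleson \cite{c} and Shapiro and Shields \cite{ss}. The weights and the telescoping sum in its proof are those of \cite{j,vgk}. We use the elementary identity
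\begin{equation}\label{e:rho}
1-\varrho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\ol wz|^2}.
\end{equation}

\begin{lem}\label{l:embedding}
If $(z_j)$ is uniformly separated with constant $\delta$, then
$$
\sum_j(1-|z_j|^2)|\vphi(z_j)|^2\le e^2\delta^{-4}\|\vphi\|_{H^2(\D)}^2,\qquad\vphi\in H^2(\D).
$$
\end{lem}

\begin{proof}
It suffices to treat finitely many points, numbered so that $|z_1|\ge\dots\ge|z_d|$, and a polynomial $\vphi$. Put
$$
u_k(z):=(1-|z_k|^2)\Re\frac{1+\ol{z_k}z}{1-\ol{z_k}z}=\frac{(1-|z_k|^2)(1-|z_kz|^2)}{|1-\ol{z_k}z|^2},
$$
and let $U_j:=u_1+\dots+u_j$ and $U_0:=0$. For $k\le j$ we have $1-|z_kz_j|^2\le1-|z_j|^4\le2(1-|z_j|^2)$. With \eqref{e:rho} and $1-t^2\le-2\log t$, this yields
$$
U_j(z_j)\le2+2\sum_{k<j}\big(1-\varrho(z_k,z_j)^2\big)\le2-4\log\delta.
$$
The function $|\vphi|^2e^{-U_j}$ is the modulus of a function holomorphic near $\ol\D$. On $\T$, the function $u_j$ is $1-|z_j|^2$ times the Poisson kernel at $z_j$. If $\sigma$ denotes normalized arc length, the Poisson formula therefore gives
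$$
e^{-2}\delta^4(1-|z_j|^2)|\vphi(z_j)|^2\le\int_\T|\vphi|^2u_je^{-U_j}\,d\sigma\le\int_\T|\vphi|^2\big(e^{-U_{j-1}}-e^{-U_j}\big)\,d\sigma,
$$
where the last step uses $u_j\le e^{u_j}-1$. Summed over $j$, the right-hand sides telescope to at most $\int_\T|\vphi|^2\,d\sigma=\|\vphi\|_{H^2(\D)}^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{accmp}
A. Aldroubi, C. Cabrelli, A.F. \c{C}akmak, U. Molter, and A. Petrosyan,
Iterative actions of normal operators,
J. Funct. Anal. 272 (2017), 1121--1146.

\bibitem{acmt}
A. Aldroubi, C. Cabrelli, U. Molter, and S. Tang,
Dynamical sampling,
Appl. Comput. Harmon. Anal. 42 (2017), 378--401.

\bibitem{ap}
A. Aldroubi and A. Petrosyan,
Dynamical sampling and systems from iterative actions of operators,
in: Frames and Other Bases in Abstract and Function Spaces, Birkh\"auser, Cham, 2017.

\bibitem{bn}
N.-E. Benamara and N. Nikolski,
Resolvent tests for similarity to a normal operator,
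Proc. London Math. Soc. 78 (1999), 585--626.

\bibitem{cmpp}
C. Cabrelli, U. Molter, V. Paternostro, and F. Philipp,
Dynamical sampling on finite index sets,
J. Anal. Math. 140 (2020), 637--667; arXiv:1702.03384.

\bibitem{cms}
C. Cabrelli, U. Molter, and D. Su\'arez,
Multi-orbital frames through model spaces,
Complex Anal. Oper. Theory 15 (2021); arXiv:1908.11011.

\bibitem{c}
L. Carleson,
An interpolation problem for bounded analytic functions,
Amer. J. Math. 80 (1958), 921--930.

\bibitem{ds}
P. Duren and A.P. Schuster,
Finite unions of interpolation sequences,
Proc. Amer. Math. Soc. 130 (2002), 2609--2615.

\bibitem{gp}
E.A. Gallardo-Guti\'errez and J.R. Partington,
Frame constructions associated with operator orbits,
preprint, 2026, arXiv:2605.29671.

\bibitem{gkm}
S. Gwizdek, S. Ku\.zel, and W. Majdak,
Dynamical frames through Sz.-Nagy--Foia\c{s} dilations,
preprint, 2026, arXiv:2611.20029.

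\bibitem{jpp}
B. Jacob, J.R. Partington, and S. Pott,
Interpolation by vector-valued analytic functions, with applications to controllability,
J. Funct. Anal. 252 (2007), 517--549.

\bibitem{jz}
B. Jacob and H. Zwart,
Exact observability of diagonal systems with a finite-dimensional output operator,
Systems Control Lett. 43 (2001), 101--109.

\bibitem{j}
P.W. Jones,
$L^\infty$ estimates for the $\ol\partial$ problem in a half-plane,
Acta Math. 150 (1983), 137--152.

\bibitem{np}
N.K. Nikolskii and B.S. Pavlov,
Eigenvector bases of completely nonunitary contractions and the characteristic function,
Math. USSR-Izv. 4 (1970), 91--134.

\bibitem{ptw}
S. Petermichl, S. Treil, and B.D. Wick,
Carleson potentials and the reproducing kernel thesis for embedding theorems,
Illinois J. Math. 51 (2007), 1249--1263.

\bibitem{p}
F. Philipp,
Bessel orbits of normal operators,
J. Math. Anal. Appl. 448 (2017), 767--785.

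\bibitem{ss}
H.S. Shapiro and A.L. Shields,
On some interpolation problems for analytic functions,
Amer. J. Math. 83 (1961), 513--532.

\bibitem{nfbk}
B. Sz.-Nagy, C. Foia\c{s}, H. Bercovici, and L. K\'erchy,
Harmonic analysis of operators on Hilbert space,
Springer, 2010.

\bibitem{t}
S. Treil,
Unconditional bases of invariant subspaces of a contraction with finite defects,
Indiana Univ. Math. J. 46 (1997), 1021--1054.

\bibitem{vgk}
S.A. Vinogradov, E.A. Gorin, and S.V. Khrushchev,
Free interpolation in $H^\infty$ \`a la P. Jones,
J. Soviet Math. 22 (1983), 1838--1839.

\end{thebibliography}
\end{document}
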